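\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ecal}{\mathscr{E}}
\newcommand{\Lcal}{\mathscr{L}}
\newcommand{\Rcal}{\mathscr{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Defining the integers among exponential polynomials]{An elementary definition of the integers in rings of exponential polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chompitaki, Garcia-Fritz, Pasten, Pheidas and Vidaux showed that Hilbert's tenth problem is unsolvable in every ring of exponential polynomials of finite order that contains the variable. Their argument uses growth estimates on a Riemann surface and the Ax--Lindemann--Weierstrass theorem. We give a short proof that uses only differentiation and comparison of degrees. It also yields more: one explicit equation, with two auxiliary unknowns, defines the integers in all of these rings.
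\end{abstract}

\maketitle

\section{Introduction}

No algorithm decides whether a polynomial with integer coefficients has an integer zero. This is the negative solution of Hilbert's tenth problem, due to Davis, Putnam and Robinson \cite{DPR} and Matiyasevich \cite{Mat70}. For a ring of functions of a variable $z$, the corresponding problem concerns equations with coefficients in $\Z[z]$, that is, the positive existential theory of the ring over the language $\Lcal_z=\{0,1,z,+,\times,=\}$.

Write $\Rcal$ for the ring of \emph{exponential polynomials} of finite order, whose elements are the entire functions $p_1e^{q_1}+\dots+p_ne^{q_n}$ with all $p_j,q_j\in\C[z]$. The purpose of this note is to give a simpler proof of the main theorem of Chompitaki, Garcia-Fritz, Pasten, Pheidas and Vidaux \cite[Theorem 1.1]{CGPPV}.

\begin{theorem}\label{ThmH10}
Every subring $\Rcal'\subseteq\Rcal$ with $z\in\Rcal'$ admits a positive existential interpretation of the ring $\Z$ over $\Lcal_z$. Consequently, no algorithm decides whether a polynomial equation with coefficients in $\Z[z]$ has a solution in $\Rcal'$.
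\end{theorem}

We obtain it from a stronger statement.

\begin{theorem}\label{ThmDef}
In every subring $\Rcal'\subseteq\Rcal$ with $z\in\Rcal'$, the set $\Z$ is defined by the positive existential $\Lcal_z$-formula
$$
\phi(t):\quad \exists x\,\exists y\,\exists u\ \bigl(x^2+y^2=1+(zt+2)xy\ \wedge\ y=t+ztu\bigr).
$$
\end{theorem}

Eliminating $y$ leaves one equation with two auxiliary unknowns. In \cite[Theorem 1.2]{CGPPV}, a positive existential definition of $\Z$ is obtained provided that $\C\cap\Rcal'$ has one, which is shown to be the case when $\C\subseteq\Rcal'$. Theorem \ref{ThmDef} removes this hypothesis.

Let us place these statements among earlier results. Denef \cite{Denef} used a Pell equation to prove unsolvability for polynomial rings $A[z]$, where $A$ is any integral domain of characteristic zero. Shlapentokh \cite[Theorem 5.1]{Shl} then showed that $\Z$ is Diophantine in these rings; see also \cite{MS}. The problem for exponential sums is the subject of Chompitaki's thesis \cite{Cho}. After \cite{CGPPV}, Garcia-Fritz and Pasten \cite{GP} treated rings of lacunary entire functions of finite order, and Pasten \cite{Pas} treated the ring of entire functions of order at most a fixed $\rho$. Neither of these two results applies to $\Rcal$, and both rest on the analytic part of \cite{CGPPV}.

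Most of the work in \cite{CGPPV} goes into the Pell equation
\begin{equation}\label{Pell}
X^2-(z^2-1)Y^2=1,
\end{equation}
and our method also recovers the result proved there about it \cite[Theorem 1.3]{CGPPV}.

\begin{theorem}\label{ThmPell}
If $X,Y\in\Rcal$ satisfy \eqref{Pell}, then $X,Y\in\Z[z]$.
\end{theorem}

The original proof of Theorem \ref{ThmPell} classifies the entire solutions of \eqref{Pell} on the Riemann surface $w^2=z^2-1$, restricts them by a Borel--Carath\'eodory inequality for algebroid functions, and excludes the remaining transcendental ones by the Ax--Lindemann--Weierstrass theorem. Theorem \ref{ThmH10} is then deduced by presenting $\Z$ as a quotient of a definable subring.

None of these steps is needed here. The point is that \emph{$\Rcal$ is itself a polynomial ring in $z$}, once the exponentials are regarded as coefficients (Proposition \ref{PropPoly}). This puts us in Denef's setting. Instead of quoting the theory of polynomial Pell equations, we prove the little that we need in Section \ref{SecPell}, by a descent on degrees. The structure of $\Rcal$ is established in Section \ref{SecTrans}, and Theorems \ref{ThmH10} and \ref{ThmDef} follow in Section \ref{SecDef}. The only result from the literature used in the three proofs is the unsolvability of Hilbert's tenth problem over $\Z$.

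The separate ingredients are known. The linear independence of exponentials and its proof by differentiation are classical, and they underlie the usual description of exponential polynomials by group rings; see for instance \cite{Dries, EvdP}. The lemmas of Section \ref{SecPell} are variants of Denef's lemmas on the Pell equation. We write that equation in the symmetric form $x^2-bxy+y^2=1$, which Matiyasevich solves by descent over the natural numbers in \cite[Chapter 2]{MatBook}. The idea of using a multiple $zt$ of the variable as the parameter, in order to force $t$ to be an integer, is taken from \cite{Shl, MS}. What this note adds is the reduction of the problem for $\Rcal$ to a polynomial ring, which we have not found in the literature, and the short formula $\phi$.

The method extends to iterated exponentials (Remark \ref{RmkBorel}). It does not reach the ring of all entire functions, where \eqref{Pell} has the transcendental solution $X=\cosh w$, $Y=(\sinh w)/w$, with $w^2=z^2-1$.

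\medskip
\noindent\textbf{Notation and basic facts.}
\begin{itemize}
\item Rings are commutative and subrings contain $1$. Thus $\Z[z]\subseteq\Rcal'$.
\item $A$ is an integral domain of characteristic zero, and $A[z]$ is the polynomial ring over $A$. We write $\deg$ for the degree in $z$, with $\deg 0=-1$. For non-zero $f,g\in A[z]$ we have $\deg(fg)=\deg f+\deg g$.
\item $\Ecal$ is the $\C$-linear span of the functions $e^q$ with $q\in\C[z]$ and $q(0)=0$. It is a ring of entire functions, hence an integral domain of characteristic zero.
\end{itemize}

\section{Polynomial solutions of Pell's equation}\label{SecPell}

For $s\in A[z]$, consider the equation
\begin{equation}\label{Conic}
x^2+y^2=1+(s+2)xy.
\end{equation}
It is symmetric in $x$ and $y$, and it is a monic quadratic equation in $x$. So if $(x,y)$ is a solution, then so are $(y,x)$ and $(x^*,y)$, where $x^*$ is the other root:
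\begin{equation}\label{Vieta}
x^*=(s+2)y-x,\qquad xx^*=y^2-1.
\end{equation}

\begin{lemma}\label{LemmaUp}
For every $n\in\Z$, Equation \eqref{Conic} has a solution $x,y\in\Z[s]$ with $y\in n+s\Z[s]$.
\end{lemma}

\begin{proof}
The map $(x,y)\mapsto((s+2)x-y,\,x)$ takes solutions in $\Z[s]$ to solutions in $\Z[s]$, and modulo $s\Z[s]$ it takes $(n+1,n)$ to $(n+2,n+1)$. Starting from the solution $(1,0)$, we obtain every $n\ge0$. Replacing $(x,y)$ by $(-x,-y)$ gives the negative $n$.
\end{proof}

\begin{lemma}\label{LemmaDown}
If $\deg s\ge1$ and $x,y\in A[z]$ satisfy \eqref{Conic}, then $x,y\in\Z[s]$.
\end{lemma}

\begin{proof}
We use induction on $\deg x+\deg y$. If one of $x,y$ is $0$, then the other is $\pm1$ and we are done. Otherwise, by symmetry, assume $\deg x\ge\deg y\ge0$. From \eqref{Conic} we get
$$
2\deg x\ \ge\ \deg(x^2+y^2)\ =\ \deg s+\deg x+\deg y,
$$
so $\deg x>\deg y$. Hence $xx^*=y^2-1$ has degree less than $2\deg x$, which gives $\deg x^*<\deg x$. By induction $x^*,y\in\Z[s]$, and then $x=(s+2)y-x^*\in\Z[s]$.
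\end{proof}

\section{Transcendence of the variable and proof of Theorem \ref{ThmPell}}\label{SecTrans}

\begin{proposition}\label{PropPoly}
We have $\Rcal=\Ecal[z]$, and $z$ is transcendental over $\Ecal$. In other words, $\Rcal$ is the polynomial ring in $z$ over $\Ecal$.
\end{proposition}

\begin{proof}
The equality holds because $e^q=e^{q(0)}e^{q-q(0)}$. For the transcendence, it is enough to show that the functions $z^ke^q$, with $k\ge0$ and $q(0)=0$, are linearly independent over $\C$. If they are not, there is a relation
$$
p_1e^{q_1}+\dots+p_ne^{q_n}=0
$$
with $n\geq 1$, non-zero $p_j\in\C[z]$, and distinct $q_j\in\C[z]$ vanishing at $0$. Choose one with $n$ minimal. Clearly $n\ge2$. After dividing by $e^{q_n}$ we may assume $q_n=0$, and then $q_1,\dots,q_{n-1}$ are non-constant.

For polynomials $p\ne0$ and $q$ non-constant, we have $(pe^q)'=(p'+q'p)e^q$, and $p'+q'p\neq0$ because $\deg p'<\deg(q'p)$. Therefore, differentiating the relation $1+\deg p_n$ times removes its last term and leaves each of the others with a non-zero polynomial coefficient. This contradicts the minimality of $n$.
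\end{proof}

From now on we apply Section \ref{SecPell} with $A=\Ecal$, and degrees in $\Rcal$ are taken over $\Ecal$. For example, $z^2e^z+e^{z^5}$ has degree $2$.

\begin{proof}[Proof of Theorem \ref{ThmPell}]
Put $x=X+zY$ and $y=Y$. Then
$$
x^2+y^2-2zxy=X^2-(z^2-1)Y^2=1,
$$
which is \eqref{Conic} for $s=2z-2$. Lemma \ref{LemmaDown} gives $x,y\in\Z[z]$, so $X=x-zy$ and $Y=y$ lie in $\Z[z]$.
\end{proof}

\section{Definability and interpretability}\label{SecDef}

\begin{proof}[Proof of Theorem \ref{ThmDef}]
Let $t\in\Rcal'$ and put $s=zt$. The formula $\phi(t)$ says that \eqref{Conic} has a solution $x,y\in\Rcal'$ with $y\in t+s\Rcal'$.

If $t\in\Z$, then $\Z[s]\subseteq\Z[z]\subseteq\Rcal'$, and Lemma \ref{LemmaUp} with $n=t$ provides such a solution.

Conversely, suppose that such a solution exists. We may assume $t\ne0$, so that $\deg s=1+\deg t\ge1$. By Lemma \ref{LemmaDown} we have $y\in\Z[s]$, hence $y\in n+s\Rcal$ for some $n\in\Z$. It follows that $s$ divides $t-n$ in $\Rcal$. Since $\deg(t-n)\le\deg t<\deg s$, this forces $t=n$.
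\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmH10}]
By Theorem \ref{ThmDef}, the identity map of $\Z\subseteq\Rcal'$ is a positive existential interpretation: its domain is defined by $\phi$, and the symbols $0,1,+,\times,=$ are interpreted by restricting those of $\Rcal'$.

In particular, a polynomial $P\in\Z[t_1,\dots,t_m]$ has an integer zero if and only if $\Rcal'$ satisfies
$$
\exists t_1\cdots\exists t_m\ \bigl(P(t_1,\dots,t_m)=0\wedge\phi(t_1)\wedge\dots\wedge\phi(t_m)\bigr).
$$
This sentence asserts the solvability of a finite system of equations over $\Z[z]$, computable from $P$. The system can be merged into one equation, because in $\Rcal$ the condition $f=g=0$ is equivalent to $f^2=zg^2$, by the parity of degrees. An algorithm for $\Rcal'$ would therefore solve Hilbert's tenth problem over $\Z$, contrary to \cite{DPR, Mat70}.
\end{proof}

\begin{remark}\label{RmkBorel}
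The only property of $\Rcal$ used above is that it is a polynomial ring in $z$ over an integral domain of characteristic zero. A form of Borel's theorem (see \cite[Theorem 1.51]{YY}) states that $e^{h_1},\dots,e^{h_n}$ are linearly independent over $\C[z]$ whenever the $h_j$ are entire functions with $h_i-h_j$ non-constant for $i\neq j$. Thus $z$ is transcendental even over the $\C$-linear span of all the $e^h$ with $h$ entire and $h(0)=0$. With this additional input, Theorems \ref{ThmH10}, \ref{ThmDef} and \ref{ThmPell} hold with $\Rcal$ replaced by the ring of all finite sums $\sum_j p_je^{h_j}$, where $p_j\in\C[z]$ and the $h_j$ are arbitrary entire functions. This ring is closed under $f\mapsto e^f$, so it contains the ring $\C[z]^E$ of iterated exponential polynomials.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Cho} D. Chompitaki, \emph{An analogue of Hilbert's tenth problem for the ring of exponential sums}. Master's thesis, University of Crete, 2016.

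\bibitem{CGPPV} D. Chompitaki, N. Garcia-Fritz, H. Pasten, T. Pheidas, X. Vidaux, \emph{The Diophantine problem for rings of exponential polynomials}. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 23 (2022), no. 4, 1625--1636; arXiv:2004.00612.

\bibitem{DPR} M. Davis, H. Putnam, J. Robinson, \emph{The decision problem for exponential diophantine equations}. Ann. of Math. (2) 74 (1961), 425--436.

\bibitem{Denef} J. Denef, \emph{The Diophantine problem for polynomial rings and fields of rational functions}. Trans. Amer. Math. Soc. 242 (1978), 391--399.

\bibitem{Dries} L. van den Dries, \emph{Exponential rings, exponential polynomials and exponential functions}. Pacific J. Math. 113 (1984), 51--66.

\bibitem{EvdP} G. R. Everest, A. J. van der Poorten, \emph{Factorisation in the ring of exponential polynomials}. Proc. Amer. Math. Soc. 125 (1997), 1293--1298.

\bibitem{GP} N. Garcia-Fritz, H. Pasten, \emph{Hilbert's tenth problem for lacunary entire functions of finite order}. arXiv:2308.05714 (2023).

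\bibitem{Mat70} Yu. V. Matiyasevich, \emph{The Diophantineness of enumerable sets} (Russian). Dokl. Akad. Nauk SSSR 191 (1970), 279--282.

\bibitem{MatBook} Yu. V. Matiyasevich, \emph{Hilbert's tenth problem}. MIT Press, Cambridge, MA, 1993.

\bibitem{MS} R. Miller, A. Shlapentokh, \emph{On existential definitions of c.e.\ subsets of rings of functions of characteristic $0$}. arXiv:1706.03302 (2017).

\bibitem{Pas} H. Pasten, \emph{Hilbert's tenth problem for rings of holomorphic functions of bounded order}. arXiv:2406.12791 (2024).

\bibitem{Shl} A. Shlapentokh, \emph{Diophantine definitions for some polynomial rings}. Comm. Pure Appl. Math. 43 (1990), 1055--1066.

\bibitem{YY} C.-C. Yang, H.-X. Yi, \emph{Uniqueness theory of meromorphic functions}. Kluwer, Dordrecht, 2003.

\end{thebibliography}

\end{document}
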